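# Counting rational points on ellipsoids without modular forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burrin and Gröbner counted the rational points of height at most $T$ on a $d$-dimensional ellipsoid, with relative error $O(T^{-d/(d+1)+\varepsilon})$, using modular forms and $L$-functions of degree up to three. We give a short proof from Poisson summation and quadratic Gauss sums. It covers every $d\ge2$, needs no hypothesis on the level, and gives relative error $O(T^{-1+\varepsilon})$.

## 1. Introduction

Let $d\ge2$ and let $Q(x)=\frac12x^{\mathsf T}Ax$ be a positive definite quadratic form in $d+1$ variables, where $A$ is symmetric and integral with even diagonal. Let $\Omega_T$ be the set of rational points on the ellipsoid $\mathcal E_Q=\{Q=1\}$ whose least common denominator is at most $T$.

### Known results

Suppose that $NA^{-1}$ is integral with even diagonal, where $N$ is four times an odd squarefree integer. The main theorem of Burrin and Gröbner [BG], which builds on Duke [D] and improves on Kelmer and Yu [KY], is
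$$|\Omega_T|=c_QT^d\bigl(1+O(T^{-d/(d+1)+\varepsilon})\bigr).\tag{1}$$
Its proof uses explicit bases of Eisenstein series, the Shimura lift, the symmetric square, contour integration, and mean square estimates for $L$-functions of degrees one, two and three.

Kelmer [K] found a simpler argument with the sharper relative error $T^{-1}(\log T)^{O(1)}$. It applies to spheres for $d\ge2$ and to the ellipsoids above for $d\ge3$. It still rests on Deligne's bound, the Shimura correspondence and the Eisenstein bases. As he notes, it does not extend to general ellipsoids with $d=2$. There it leaves a term $O(T^{3/2})$, whereas (1) requires $O(T^{4/3+\varepsilon})$.

### The result

**Theorem.** *For every $d\ge2$, every $Q$ as in the first paragraph, and every $\varepsilon>0$,*
$$|\Omega_T|=c_QT^d+O_{Q,\varepsilon}(T^{d-1+\varepsilon})\qquad(T\ge1).$$
*The constant $c_Q$ is positive if and only if $\mathcal E_Q$ has a rational point. This is always the case when $d\ge3$.*

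This contains (1). When $c_Q>0$ the exponent $d-1$ cannot be lowered, since $|\Omega_T|$ is constant between consecutive integers.

The condition for positivity is omitted in [BG], but it is needed. The form $7(x^2+y^2+z^2)$ satisfies their hypotheses with $N=28$. Its ellipsoid has no rational point, because $7$ is not a sum of three rational squares.

**What is new.** The main contribution is the proof, which uses no automorphic forms and no contour integration. It also removes the hypothesis on $N$. For general ellipsoids with $d=2$, it improves the error $T^{4/3+\varepsilon}$ of [BG] to $T^{1+\varepsilon}$. Where Kelmer's argument applies, his logarithms are sharper than our $T^\varepsilon$.

### The method

We detect the equation $Q(m)=n^2$ with the divisor-switching identity of Duke, Friedlander and Iwaniec [DFI]. Heath-Brown [HB] used this identity to count smoothly weighted zeros of quadratic forms, and the exponential sums of Section 2 are the ones he studied. Two choices, both instances of familiar devices, make our argument short.

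1. We use divisors of size $nT^\varepsilon$, slightly larger than the customary $n$. The complementary divisors are then so small that only their zero frequency survives Poisson summation. No stationary phase analysis is needed.
2. We apply the identity to each $n$ separately. The result depends on $n$ only through linear phases and slowly varying factors. The sharp cutoff $n\le T$ therefore costs only a logarithm, as in the Pólya–Vinogradov inequality.

Apart from elementary estimates, the asymptotic formula uses only Poisson summation and Gauss's evaluation
$$\sum_{x\bmod q}e(bx^2/q)=\Bigl(\frac bq\Bigr)\gamma_q,\qquad \gamma_q^2=\pm q\qquad(q\text{ odd},\ (b,q)=1).$$
Positivity uses three more classical facts, stated in Section 5.

### Notation

Write $e(x)=e^{2\pi ix}$, $\hat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$ and $\langle v\rangle=1+|v|$. We take $0<\varepsilon<1/2$. Implied constants may depend on $Q$ and $\varepsilon$. Put
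$$r(n)=\#\{m\in\mathbb Z^{d+1}:Q(m)=n^2\},\qquad \kappa=\tfrac{d+1}2\operatorname{vol}\{Q\le1\}.$$
The form $F(m,n)=Q(m)-n^2$ has $d+2$ variables. Its matrix $M=\operatorname{diag}(A,-2)$ has determinant $-D$, where $D=2\det A>0$. For $v=(h,l)\in\mathbb Z^{d+1}\times\mathbb Z$, define the integer-valued dual form
$$F^*(v)=D\,v^{\mathsf T}M^{-1}v=D\,\bigl(h^{\mathsf T}A^{-1}h-l^2/2\bigr).$$
The Ramanujan sum $R_q(k)=\sum_{b\bmod q,\,(b,q)=1}e(bk/q)$ satisfies
$$\sum_{q\mid u}R_q(k)=u\,\mathbf 1_{u\mid k},\qquad R_q(k)=\sum_{u\mid(q,k)}u\,\mu(q/u).\tag{2}$$

## 2. The exponential sums

For $v\in\mathbb Z^{d+2}$ let
$$S_q(v)=q^{-d-1}\sum_{x\in(\mathbb Z/q\mathbb Z)^{d+2}}R_q(F(x))\,e(v\cdot x/q).$$

**Lemma 1.** *For all $v$ and all $X>0$,*
$$\sum_{q\le X}S_q(v)\ll X^\varepsilon\langle v\rangle^\varepsilon .$$
*If $F^*(v)\neq0$ or $d\ge3$, the same bound holds for $\sum_{q\le X}|S_q(v)|$.*

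*Proof.* We may assume $X\ge1$. The substitution $x=q_2x_1+q_1x_2$, for coprime $q_1,q_2$, shows that $S_q(v)$ is multiplicative in $q$. Write
$$S_q(v)=q^{-d-1}\sum_{\substack{b\bmod q\\ (b,q)=1}}G(b),\qquad G(b)=\sum_{x\bmod q}e\Bigl(\frac{bF(x)+v\cdot x}q\Bigr).$$
Expanding the square gives $|G(b)|^2\le q^{d+2}\,\#\{y\bmod q:My\equiv0\}$. This is $O(q^{d+2})$, since $My\equiv0$ implies $Dy\equiv0$. Hence
$$S_q(v)\ll q^{1-d/2}.\tag{3}$$
If $(q,D)=1$, we complete the square and diagonalize $F$ modulo $q$. With a bar denoting the inverse modulo $q$, this gives
$$G(b)=\Bigl(\frac{-D(2b)^{d+2}}q\Bigr)\gamma_q^{d+2}\,e\Bigl(-\frac{\overline{2bD}\,F^*(v)}q\Bigr).\tag{4}$$

*Suppose $d\ge3$.* Then $S_p(v)\ll1/p$ for every prime $p$. If $d\ge4$ or $p\mid D$, this follows from (3). If $d=3$ and $p\nmid D$, it follows from (4), because $|\sum_b(\frac bp)e(\bar bk/p)|\le\sqrt p$ for all $k$. Also $\sum_{j\ge2}|S_{p^j}(v)|\ll1/p$ by (3). Therefore
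$$\sum_{q\le X}|S_q(v)|\le X^\varepsilon\prod_p\bigl(1+O(p^{-1-\varepsilon})\bigr)\ll X^\varepsilon .$$

*Suppose $d=2$.* The character $\chi=(\frac{-4D}{\cdot})$ is nonprincipal, because $-4D<0$. For $(q,D)=1$, formula (4) gives $S_q(v)=\chi(q)R_q(F^*(v))/q$. By (2),
$$S_q(v)=\sum_{\substack{ju=q\\ u\mid F^*(v)}}\frac{\mu(j)\chi(j)}j\,\chi(u).\tag{5}$$
Sum this over $q\le X$ coprime to $D$. If $F^*(v)\ne0$, the sum of the absolute values is $\ll\langle v\rangle^\varepsilon\log2X$, by the divisor bound. If $F^*(v)=0$, the sum itself is $\ll\log2X$, because $\chi$ has bounded partial sums.

A general $q\le X$ is $q_1q_2$, where $(q_2,D)=1$ and every prime factor of $q_1$ divides $D$. There are $(\log 2X)^{O(1)}$ choices of $q_1$, and $S_{q_1}(v)\ll1$ by (3). The lemma follows. ∎

In particular, the series $\mathfrak S=\sum_{q\ge1}S_q(0)/q$ converges, by partial summation.

## 3. A formula for $r(n)$

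Let $T\ge1$ and $\lambda=T^\varepsilon$. We write $X\lesssim Y$ if $X\ll\lambda^CY$ for some $C$ depending only on $d$.

**Lemma 2.** *There are smooth functions $J_h$ on $(0,\infty)$, indexed by $h\in\mathbb Z^{d+1}$ and depending on $T$, such that*
$$J_h(t)=0\ \ (t\ge2\lambda),\qquad J_h(0^+)=\kappa\mathbf 1_{h=0},\qquad J_h'(t)\lesssim t^2\langle h\rangle^{-d-3},\tag{6}$$
*and such that, for every integer $1\le n\le T$,*
$$\frac{r(n)}{n^{d-1}}=\sum_{q\ge1}\sum_h\sum_{l\bmod q}\frac{S_q(h,l)}q\,e\Bigl(-\frac{ln}q\Bigr)J_h\Bigl(\frac qn\Bigr)+O\Bigl(\frac1T\Bigr).\tag{7}$$

*Proof.* Fix a smooth even function $\omega$ supported in $1\le|t|\le2$, with $\int_0^\infty\omega=1$. Fix a smooth function $V$ supported in $[-\frac12,\frac12]$, with $V(0)=1$. For $x\in\mathbb R^{d+1}$ and $t>0$, put $W(x)=V(Q(x)-1)$ and
$$f_t(x)=\frac{W(x)}{\lambda t}\Bigl[\omega\Bigl(\frac t\lambda\Bigr)-\omega\Bigl(\frac{Q(x)-1}{\lambda t}\Bigr)\Bigr].\tag{8}$$
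The second term vanishes unless $\lambda t\le1$, and $f_t=0$ for $t\ge2\lambda$. Fix an integer $B\ge\max(d+2,3/\varepsilon)$, so that $n^2\lambda^{-B}\le1/T$.

**Switching divisors.** For every integer $k$,
$$\sum_{u\ge1,\ u\mid k}\Bigl[\omega\Bigl(\frac u{\lambda n}\Bigr)-\omega\Bigl(\frac{k/u}{\lambda n}\Bigr)\Bigr]=\mathbf 1_{k=0}\sum_{u\ge1}\omega\Bigl(\frac u{\lambda n}\Bigr),$$
since for $k\ne0$ the terms cancel under $u\mapsto|k|/u$. By Poisson summation, the sum on the right is $\lambda n(1+O(\lambda^{-B}))$.

Take $k=F(m,n)$, multiply by $W(m/n)/(\lambda n)$, and sum over $m\in\mathbb Z^{d+1}$. Using (2) and writing $u=qj$, we get
$$\begin{aligned}
r(n)\bigl(1+O(\lambda^{-B})\bigr)&=\frac1{n^2}\sum_{u\ge1}\sum_m u\,\mathbf 1_{u\mid F(m,n)}\,f_{u/n}\Bigl(\frac mn\Bigr)\\
&=\frac1{n^2}\sum_{q,j\ge1}\sum_mR_q(F(m,n))\,f_{qj/n}\Bigl(\frac mn\Bigr).
\end{aligned}$$
Apply Poisson summation to $m$ in each residue class modulo $q$. Since trivially $r(n)\ll n^{d+1}$, we obtain
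$$\frac{r(n)}{n^{d-1}}=\sum_{q\ge1}\sum_hK_q(h,n)\sum_{j\ge1}\hat f_{qj/n}\Bigl(\frac{hn}q\Bigr)+O\Bigl(\frac1T\Bigr),\tag{9}$$
where
$$K_q(h,n)=q^{-d-1}\sum_{m\bmod q}R_q(F(m,n))\,e\Bigl(\frac{h\cdot m}q\Bigr)=\sum_{l\bmod q}\frac{S_q(h,l)}q\,e\Bigl(-\frac{ln}q\Bigr).$$
The last equality is Fourier inversion in $n$ modulo $q$. It remains to analyse the sum over $j$ in (9).

**Frequencies $h\ne0$.** The second term of (8) is supported in a fixed compact set, and its $x$-derivatives of order $B$ are $O((\lambda t)^{-1-B})$. For $t=qj/n$, its Fourier transform at $hn/q$ is therefore
$$\ll(\lambda t)^{-1}\bigl(\lambda t\,|h|n/q\bigr)^{-B}\le\frac nq(\lambda j|h|)^{-B}.$$
This term occurs only for $q\le n$, and $|K_q(h,n)|\le q$. So its total contribution to (9), over all $h\ne0$, is $O(n^2\lambda^{-B})=O(1/T)$.

The first term of (8) contributes $J_h(q/n)$ to the sum over $j$, where we define
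$$J_h(t)=\widehat W(h/t)\,P(t),\qquad P(t)=\sum_{j\ge1}\frac{\omega(jt/\lambda)}{\lambda jt}.$$
The sum $P$ has at most $2\lambda/t$ nonzero terms, all with $\lambda\le jt\le2\lambda$. Hence $P(t)$ and $tP'(t)$ are $O(1/t)$. Since $\widehat W$ is a Schwartz function, $J_h(t)$ and $tJ_h'(t)$ are $O(t^{-1}(t/|h|)^{d+3})$. They vanish for $t\ge2\lambda$, so (6) holds.

**The frequency $h=0$.** Define $g(t)=\int f_t(x)\,dx$ and $J_0(t)=\sum_{j\ge1}g(jt)$. This completes the derivation of (7), and $J_0(t)=0$ for $t\ge2\lambda$.

The substitution $y=Q(x)-1$ turns $W(x)\,dx$ into $U(y)\,dy$, where $U(y)=\kappa(1+y)^{(d-1)/2}V(y)$. Thus $g(t)=\lambda^{-2}g_1(t/\lambda)-g_2(\lambda t)$, with
$$g_1(u)=\frac{\omega(u)}{|u|}\int_{\mathbb R}U(y)\,dy,\qquad g_2(u)=\int_{\mathbb R}U(uz)\,\omega(z)\,dz.$$
These are fixed even functions in $C_c^\infty(\mathbb R)$, and by Fubini's theorem they have the same integral. So $g$ extends to an even function in $C_c^\infty(\mathbb R)$, with
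$$g(0)=-2\kappa,\qquad \hat g(\xi)=\lambda^{-1}\bigl(\hat g_1(\lambda\xi)-\hat g_2(\xi/\lambda)\bigr),\qquad\hat g(0)=0.$$
Poisson summation now gives
$$J_0(t)=\kappa+\frac1t\sum_{k\ge1}\hat g(k/t).$$
Both $\hat g(\xi)$ and $\xi\hat g'(\xi)$ are $O(\lambda^3\xi^{-4})$. Hence $J_0(t)-\kappa\ll\lambda^3t^3$ and $J_0'(t)\ll\lambda^3t^2$, which proves (6). ∎

## 4. Summing over $n$

In (7), choose the representatives $-q/2<l\le q/2$. For fixed $l$, this condition has the form $q\ge q_l$, with $q_0=1$. Therefore
$$\sum_{n\le T}\frac{r(n)}{n^{d-1}}=\sum_{v=(h,l)}\Sigma(v)+O(1),\qquad \Sigma(v)=\sum_{n\le T}\sum_{q\ge q_l}\frac{S_q(v)}q\,e\Bigl(-\frac{ln}q\Bigr)J_h\Bigl(\frac qn\Bigr).$$
Only $q\le2\lambda T$ and $|l|\le\lambda T$ contribute.

**If $lF^*(v)\ne0$, sum over $n$ first.** The partial sums of the geometric series $\sum_ne(-ln/q)$ are $O(q/|l|)$. By (6), the supremum and the total variation of $J_h$ are $\lesssim\langle h\rangle^{-d-3}$. Partial summation and Lemma 1 give
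$$\Sigma(v)\lesssim\frac{\langle h\rangle^{-d-3}}{|l|}\sum_{q\le2\lambda T}|S_q(v)|\lesssim\frac{\langle h\rangle^{-d-3+\varepsilon}}{|l|}.$$
The sum of this over $h\in\mathbb Z^{d+1}$ and $0<|l|\le\lambda T$ is $\lesssim1$.

**If $lF^*(v)=0$, sum over $q$ first.** For each $h$ there are at most three such $l$, and they satisfy $l\ll|h|$. In particular $h=0$ forces $v=0$. Put
$$\phi(t)=\frac{e(-l/t)}t\bigl(J_h(t)-J_h(0^+)\bigr).$$
Then
$$\Sigma(v)=\mathbf 1_{v=0}\,\kappa\mathfrak S\lfloor T\rfloor+\sum_{n\le T}\frac1n\sum_{q\ge q_l}S_q(v)\,\phi(q/n).$$
By (6), $J_h(t)-J_h(0^+)\lesssim t^3\langle h\rangle^{-d-3}$, and so $\phi'(t)\lesssim(t+|l|)\langle h\rangle^{-d-3}$. For $t\ge2\lambda$ we have $\phi(t)=-\mathbf 1_{v=0}\,\kappa/t$. Thus, for all $t>0$,
$$\phi'(t)\lesssim(1+t)^{-2}\langle h\rangle^{-d-2}.$$
Partial summation and Lemma 1 give
$$\sum_{q\ge q_l}S_q(v)\,\phi(q/n)=-\int_0^\infty\Bigl(\sum_{q_l\le q\le nt}S_q(v)\Bigr)\phi'(t)\,dt\lesssim\langle h\rangle^{-d-2+\varepsilon}.$$
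This is summable over $h\in\mathbb Z^{d+1}$, and $\sum_{n\le T}1/n\lesssim1$.

**Conclusion.** Combining the two cases and renaming $\varepsilon$, we have
$$\sum_{n\le T}\frac{r(n)}{n^{d-1}}=\kappa\mathfrak S\,T+O(T^\varepsilon).$$
By partial summation,
$$\mathcal N(T):=\sum_{n\le T}r(n)=\frac{\kappa\mathfrak S}d\,T^d+O(T^{d-1+\varepsilon}).$$
The points of $\Omega_T$ correspond to the pairs $(m,n)$ counted by $\mathcal N(T)$ that have $\gcd(m,n)=1$. Since $d\ge2$, Möbius inversion gives
$$|\Omega_T|=\sum_{k\le T}\mu(k)\,\mathcal N(T/k)=c_QT^d+O(T^{d-1+\varepsilon}),\qquad c_Q=\frac{\kappa\mathfrak S}{d\,\zeta(d)}.$$

## 5. Positivity of the constant

If $\mathcal E_Q$ has no rational point, the asymptotic formula forces $c_Q=0$. Otherwise $F$ has an integral zero $x_0\neq0$, and $\nabla F(x_0)=Mx_0\ne0$. By Hensel's lemma, such a nonsingular zero yields $\gg_pp^{j(d+1)}$ zeros of $F$ modulo $p^j$, for every prime $p$. So, by (2),
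$$\sigma_p:=\sum_{j\ge0}\frac{S_{p^j}(0)}{p^j}=\lim_{j\to\infty}\frac{\#\{x\bmod p^j:F(x)\equiv0\}}{p^{j(d+1)}}>0.$$

For $d\ge3$, the series $\mathfrak S$ converges absolutely by Lemma 1, so $\mathfrak S=\prod_p\sigma_p>0$. For $d=2$, insert (5) into $\sum_qS_q(0)q^{-z}$ and let $z\to1^+$. This gives
$$\mathfrak S=\frac{L(1,\chi)}{L(2,\chi)}\prod_{p\mid D}\sigma_p,$$
which is positive by Dirichlet's theorem that $L(1,\chi)>0$ for a real nonprincipal character.

Finally, Meyer's theorem says that an indefinite rational quadratic form in at least five variables has a nontrivial rational zero. For $d\ge3$ it applies to $F$. The zero $(m,n)$ has $n\ne0$ because $Q$ is definite, so $m/n$ is a rational point of $\mathcal E_Q$. The results of Hensel, Meyer and Dirichlet are in [S, Chapters II, IV and VI]. The theorem is proved. ∎
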